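# Self-similar instability fronts in nonintegrable Klein–Gordon dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the self-similar Whitham description of an instability wave from the Cauchy problem for the nonlinear Klein–Gordon equation with a general analytic potential. The derivation is rigorous and fixes the integration constant that modulation theory leaves free. For a localized disturbance of size $\varepsilon$, this constant is the separatrix action times $\ln(1/\varepsilon)$. For a disturbance of any size that vanishes like $|x|^p$ at its edge, it must be replaced near the front by the separatrix action times $p\ln t$. The front then trails the light cone by $(p\ln t)^2/2t$ to leading order, and we locate it to within a vanishing fraction of its width.

## 1. Introduction

An unstable state that is disturbed at one place is destroyed by fronts running out from that place. In dissipative media their speed is often fixed by marginal stability [1,2]. For the conservative Klein–Gordon equation, Kamchatnov [3] described the region between the fronts by a self-similar solution of Whitham's modulation equations [4]. He later added hodograph solutions for the sine-Gordon case [5].

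These works assume that a modulated periodic wave forms, and they set the integration constant of the self-similar solution to one by hand. The assumption needs proof, since the modulation equations are elliptic in the main examples and the wave is born on a separatrix, where averaging is singular. Validity theorems for Whitham's equations, such as [6,7], start from data that are already slowly modulated waves.

The closest results on fronts concern the integrable Maxwell–Bloch amplifier. Manakov [8] matched a linear precursor to a self-similar solution with a slowly varying parameter, and Kotlyarov and Minakov [9] obtained rigorous asymptotics by the Riemann–Hilbert method. For general Klein–Gordon equations, oscillations condensing at the light cone were observed numerically in [10]. Lorentz-invariant solutions are also familiar from vacuum decay [11].

In this Letter we prove, without integrability, that the solution of [3] emerges from localized data. We determine its constant and the position of the front, and we show that at large times the constant has to be replaced by a growing function. The proof combines Manakov's matching idea with a weighted Cauchy–Kovalevskaya argument [12,13] in the rapidity. Its main new ingredient is an estimate that stays uniform through the separatrix.

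## 2. Periodic waves and self-similar modulation

We consider
$$\varphi_{tt}-\varphi_{xx}+U'(\varphi)=0, \tag{1}$$
with $U$ real analytic and bounded below. We put the unstable state at $\varphi=0$ and choose units so that $U'(0)=0$ and $U''(0)=-1$. Write $A_m=U(0)$.

We assume that a well $(0,\varphi_1)$ adjoins this state, with $U(\varphi_1)=A_m$, and that its only interior critical point is a nondegenerate minimum. At the far end, either $U'(\varphi_1)>0$ or $\varphi_1$ is a nondegenerate maximum. Both examples of [3] are of this kind. Let $q(s)$ be the separatrix solution of $q''+U'(q)=0$ with $e^{-s}q(s)\to1$ as $s\to-\infty$.

Periodic waves in the well are labelled by an amplitude parameter $A<A_m$ and a group velocity $v$. Their rest-frame action is
$$G(A)=\sqrt2\oint\sqrt{A-U(\varphi)}\,d\varphi,\qquad G_m=G(A_m), \tag{2}$$
and their rest-frame period is $G'(A)$. With $t=\tau\cosh\eta$ and $x=\tau\sinh\eta$, the solution of [3] reads
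$$v=x/t,\qquad G(A)=C/\tau . \tag{3}$$

A travelling wave satisfies $\varphi_x+v\varphi_t=0$, and its parameter $A$ equals
$$\mathcal A=\tfrac12(\varphi_t^2-\varphi_x^2)+U(\varphi)=\tfrac12(\varphi_\tau^2-\tau^{-2}\varphi_\eta^2)+U(\varphi). \tag{4}$$
So (3) can be tested pointwise on an exact solution, by means of $\mathcal A$ and $\varphi_\eta=x\varphi_t+t\varphi_x$. In these coordinates Eq. (1) is
$$\varphi_{\tau\tau}+\tau^{-1}\varphi_\tau+U'(\varphi)=\tau^{-2}\varphi_{\eta\eta}. \tag{5}$$

## 3. Evolution of a localized disturbance

Let $f\in H^1$ and $g\in L^2$ have compact support. Such data for $(\varphi,\varphi_t)$ give a global solution. Both theorems assert the following, for a large quantity $S=S(\eta)$ and a number $K>1$.

**(I) The front.** For every fixed $s_0$, uniformly in $0<\tau\le\tau_*+s_0$,
$$\varphi-q(\tau-\tau_*)\to0,\qquad \tau_*=S+\tfrac12\ln(2\pi S). \tag{6}$$

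**(II) The modulated wave.** Uniformly in $S\le\tau\le KS$,
$$\mathcal A-A\to0,\quad\text{where } G(A)=\frac{G_mS}{\tau},\qquad x\varphi_t+t\varphi_x=O(1). \tag{7}$$

The last relation says that the spatial gradient is $O(1/S)$ in the frame moving with velocity $x/t$. Thus (II) is the law (3) with $C=G_mS$, on a range containing of order $S$ oscillations.

**Theorem 1 (small disturbance).** *Let the data be $(\varepsilon f,\varepsilon g)$, supported in $[-R,R]$, and put*
$$B(\eta)=\frac12\int e^{y\sinh\eta}\,[g(y)+f(y)\cosh\eta]\,dy,\qquad S=-\ln[\varepsilon B(\eta)]. \tag{8}$$
*Let $J$ be a compact interval on which $B>0$.*

*(a) There is $K>1$ such that (I) and (II) hold as $\varepsilon\to0$, uniformly in $\eta\in J$.*

*(b) For every $K>1$ there is $\delta_0=\delta_0(U,K,J)>0$ such that they hold with this $K$ whenever $R\le1$ and $\int(|f|+R|g|)\le\delta_0\int g$.*

Part (b) covers sufficiently narrow kicks and recovers the self-similar profile to any prescribed depth.

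**Theorem 2 (large times).** *Let the data $(f,g)$ have any size, and put the right end of their support at $x=0$. Suppose that $f'$ and $g$ are continuous just to the left of it and that, as $u\to+0$,*
$$|f'(-u)|+|g(-u)|=O(u^{p-1}),\qquad g(-u)-f'(-u)=2\beta p\,u^{p-1}[1+O(u^\gamma)], \tag{9}$$
*where $p>1/2$, $\beta>0$ and $0<\gamma\le1$. Put $S=p\eta-\ln[2^p\Gamma(p+1)\beta]$. Then there is $K>1$ such that (I) and (II) hold as $\eta\to+\infty$.*

At fixed large $t$ and $\tau$ of order $\ln t$, we have $\eta=\ln(2t/\tau)+o(1)$. Solving $\tau=\tau_*$ shows that the right front has the profile $q(\tau-\tau_f)$, with
$$\tau_f=p\ln t+\left(\tfrac12-p\right)\ln(p\ln t)+\ln\frac{\sqrt{2\pi}}{\beta\,\Gamma(p+1)}+o(1),\qquad t-x_f\sim\frac{\tau_f^2}{2t}. \tag{10}$$
Behind it, (3) holds with $C\sim G_m\,p\ln t$. No fixed $C$ can describe this limit. It would predict oscillations on every hyperbola $\tau>C/G_m$, whereas (6) shows that $\varphi\to0$ along each of them as $\eta\to+\infty$.

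## 4. Lorentz-invariant motion

Fix $K>1$, let $T$ be large, and put $\alpha=T^{-2}$. In Sections 4 and 5 we take $T\le\tau\le KT$. Implied constants depend only on $U$ and $K$ unless stated otherwise. Our reference solution is
$$\Phi''+\Phi'/\tau+U'(\Phi)=0,\qquad \Phi(T)=\Phi'(T)=\alpha. \tag{11}$$
Write $H(y,y')=y'^2/2+U(y)$, and set
$$H_0=H(\Phi,\Phi'),\quad W=(\Phi',-U'(\Phi)),\quad m=|W|,\quad \vartheta(\tau)=\left(\frac{\tau-T}{T}\right)^{1/3}.$$

**Lemma 1.** *As $T\to\infty$, the following hold.*

*(a) $\Phi(\tau)-q(\tau-T-2\ln T)\to0$ uniformly for $\tau\le T+2\ln T+s_0$.*

*(b) For $\sigma\le\tau$,*
$$\frac{m(\sigma)^2}{m(\tau)^2}\lesssim T^2\vartheta'(\sigma)\vartheta'(\tau),\qquad \alpha^2\int_T^{KT}m^{-2}\lesssim1. \tag{12}$$

*(c) $H_0(\tau)-A\to0$ uniformly, where $G(A)=G_mT/\tau$.*

*Proof.* Put $\xi_\pm=(\Phi\pm\Phi')/2$ and fix a small $r>0$. While $|\xi_-|\le\xi_+/2$ and $\xi_+\le r$,
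$$\xi_\pm'=\pm\xi_\pm+O(\xi_+^2+\xi_+/T).$$
Hence the cone $|\xi_-|\le\xi_+/2$ is invariant, $\xi_+'\ge\xi_+/2$, and $\xi_+$ reaches $r$ at a time $\tau_1=T+O(\ln T)$. Until then $m\asymp\xi_+$, and
$$\xi_+=\alpha e^{\tau-T}[1+O(\xi_++T^{-1}\ln T)],\qquad \xi_-=O(\xi_+^2+\xi_+/T).$$
Every limit of $\Phi(T+2\ln T+s)$ therefore solves the frictionless equation and is asymptotic to $e^s$ as $s\to-\infty$. It equals $q$, which proves (a).

The deficit $E=A_m-H_0$ obeys $E'=\Phi'^2/\tau$ and $E(T)=O(\alpha^3)$. So $E(\tau_1)\gtrsim1/T$, and afterwards $\Phi$ is trapped in the well. With $U_{\min}$ the bottom of the well,
$$(H_0-U_{\min})'\ge-2(H_0-U_{\min})/\tau,$$
so $H_0-U_{\min}\gtrsim1$. Thus $m\gtrsim1$ outside the $r$-neighbourhoods of the maxima. Inside them, $E\le A_m-U(\Phi)\lesssim U'(\Phi)^2$. Consequently $m^2\gtrsim E$ for $\tau\ge\tau_1$.

Suppose that $0<\Phi\le r$ on $[\sigma,\sigma+2l]$, with $\sigma\ge\tau_1$. There $\Phi''+\Phi'/\tau\ge\Phi/2$, so the maximum principle gives
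$$\sqrt{E(\sigma)}\lesssim\Phi(\tau)\le r\left(e^{-(\tau-\sigma)/2}+e^{(\tau-\sigma-2l)/2}\right).$$
At the midpoint this yields $l\lesssim1+|\ln E(\sigma)|\lesssim E(\sigma)^{-1/4}$. The same argument applies near $\varphi_1$ if it is a maximum.

At a moment when $m\gtrsim1$, either $|\Phi'|\gtrsim1$ or $|\Phi''|\gtrsim1$. Since higher derivatives are bounded, $E$ gains at least a constant times $1/T$ during the next unit of time. So $j$ such gains take a time $\lesssim\sum_{i\le j}(T/i)^{1/4}\lesssim T^{1/4}j^{3/4}$. As $\tau_1-T=O(\ln T)$, we obtain
$$m^2\gtrsim E\gtrsim T^{-1}+\vartheta^4\qquad(\tau\ge\tau_1). \tag{13}$$

For $\tau\le\tau_1$, the first bound in (12) holds because $m(\sigma)\lesssim m(\tau)$ and $T\vartheta'\gtrsim1$. For $\tau\ge\tau_1$, it follows from (13), $m\lesssim1$, and
$$\vartheta(\tau)^{-4}=9T^2\vartheta'(\tau)^2\le9T^2\vartheta'(\sigma)\vartheta'(\tau).$$
In the second bound, the intervals before and after $\tau_1$ contribute $O(\alpha^{-2})$ and $O(T^2)$ to the integral. This proves (b).

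For (c), fix a small $s_1>0$ and put $\tau_2=(1+s_1)T$. Then $s_1^{4/3}\lesssim E(\tau_2)\lesssim s_1$, and after $\tau_2$ the motion stays in a compact family of closed orbits.

We use the classical averaging theorem [14]: with one fast angle of nonvanishing frequency, and slow variables of rate $O(1/T)$ in a compact set, averaging has error $O(1/T)$ over times $O(T)$. The mean of $\Phi'^2$ is $G/G'$, so the averaged equation $H_0'=-G/(\tau G')$ conserves $\tau G$. Thus
$$\tau G(H_0(\tau))/T=(1+s_1)\,G(H_0(\tau_2))+O_{s_1}(1/T)\qquad(\tau\ge\tau_2).$$
Before $\tau_2$, both $H_0$ and $A$ are close to $A_m$. Letting $T\to\infty$ and then $s_1\to0$ proves (c). ∎

Sharper results on averaging across a separatrix for ordinary differential equations can be found in [15]. For the field equation, what we need is (12).

## 5. Dependence on the rapidity

We treat the right side of (5) as a force, and consider the complex problem
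$$y''+y'/\tau+U'(y)=F(\tau),\qquad (y,y')(T)=\alpha[(1,1)+z], \tag{14}$$
with $F$ continuous and $z\in\mathbb C^2$. Define
$$Q(\tau,\sigma)=m(\sigma)^2\int_\sigma^\tau m^{-2},\qquad \|F\|_\tau=\int_T^\tau Q(\tau,\sigma)\frac{|F(\sigma)|}{m(\sigma)}\,d\sigma.$$

The curve $Y_0=(\Phi,\Phi')$ is bounded, so it continues holomorphically to a disc of fixed radius about each $\tau$. There $|W'|\lesssim|W|$. Hence $W(\tau+h)-W(\tau)=O(|h|m(\tau))$ for small complex $h$, and $m$ changes by a bounded factor in unit time. Together with (12), this gives
$$\min(\tau-\sigma,1)\lesssim Q(\tau,\sigma)\lesssim T^2\vartheta'(\sigma)\,[\vartheta(\tau)-\vartheta(\sigma)]. \tag{15}$$

**Lemma 2.** *There is $\kappa_0>0$ such that, if $N=|z|+\|F\|_\tau\le\kappa_0$, the solution of (14) exists up to $\tau$ and*
$$|y(\tau)-\Phi(\tau)|\lesssim N\,m(\tau). \tag{16}$$
*If also $F=O(m/T^2)$, then $H(y,y')-H_0=O(1/T)$ at $\tau$. For two pairs $(z_i,F_i)$ with $N\le\kappa_0/2$,*
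$$|y_1(\tau)-y_2(\tau)|\lesssim m(\tau)\,\big(|z_1-z_2|+\|F_1-F_2\|_\tau\big). \tag{17}$$

*Proof.* First let $\sigma\le\tau-1$. With $n(\sigma)$ the real unit normal to $W(\sigma)$, write
$$Y=(y,y')(\sigma)=Y_0(\sigma+h)+b\,n(\sigma),\qquad \delta=H(Y)-H(Y_0(\sigma+h)).$$
Since $Y_0'(\sigma+h)\cdot W(\sigma)=m^2[1+O(|h|+1/T)]$, the implicit function theorem defines $h$ and $b$ as long as $|h|+|b|/m$ is small. Initially $|h|+|b|/m\lesssim|z|$. Because $\nabla H(Y_0(\sigma))=\pm mn$, we also have $|\delta|\asymp m|b|$.

Put $P=\Phi'(\sigma+h)$, so that $y'=P+O(|b|)$. Differentiating the decomposition and using (11) and (14) gives
$$h'Y_0'(\sigma+h)+b'n+bn'=O(|b|+|F|+m|h|/T^2),$$
$$\delta'=y'F-\frac{y'^2}{\sigma}+(1+h')\frac{P^2}{\sigma+h}.$$
Project the first equation on $W/m$, using $|n'|\lesssim1$, and substitute the result into the second. We get
$$|h'|\lesssim\frac{|\delta|}{m^2}+\frac{|F|}{m}+\frac{|h|}{T^2},\qquad |\delta'|\lesssim\frac{|\delta|}{T}+m|F|+\frac{m^2|h|}{T^2}.$$
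The time interval has length $O(T)$, so Gronwall's inequality gives
$$|\delta(\sigma)|\lesssim D(\sigma):=\alpha^2|z|+\int_T^\sigma\left(m|F|+m^2|h|/T^2\right). \tag{18}$$

Exchange the order of integration and use (12) and (15). This shows that
$$\int_T^\sigma\frac{D}{m^2}+D(\sigma)\int_\sigma^{\sigma+1}m^{-2}\lesssim N+\int_T^\sigma|h|\,d\vartheta. \tag{19}$$
The lower bound in (15) gives $\int_T^\sigma|F|/m\lesssim N$, and $T^{-2}\lesssim\vartheta'$. Hence $|h(\sigma)|\lesssim N+\int_T^\sigma|h|\,d\vartheta$. Since $\vartheta$ is bounded, $|h|\lesssim N$.

The second term of (19) now gives $|b|/m\lesssim D/m^2\lesssim N$. For small $\kappa_0$ the decomposition therefore persists up to $\tau-1$, and $|Y-Y_0|\lesssim Nm$ there.

On the remaining interval $[\sigma_0,\tau]$, where $\sigma_0=\max(T,\tau-1)$, we integrate the equation for $y-\Phi$ twice:
$$|y-\Phi|(\sigma)\lesssim Nm+\int_{\sigma_0}^\sigma(\sigma-\sigma')\left(|F|+|y-\Phi|\right)d\sigma'.$$
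By (15), the force contributes $O(Nm)$. Gronwall's inequality gives (16).

If $F=O(m/T^2)$, then (18) gives $\delta=O(1/T)$. The shift $h$ changes $H_0$ by $O(1/T)$, and both energies change by $O(1/T)$ on the last interval. This proves the energy statement.

Finally, $y(\tau)$ is holomorphic along complex lines in the ball $N<\kappa_0$. Cauchy's estimate applied to (16) gives (17). ∎

**Proposition.** *For each $K>1$ there are $\kappa,\lambda>0$ with the following property. Let $\rho>0$, and prescribe $(\varphi,\varphi_\tau)=\alpha[(1,1)+z(\eta)]$ at $\tau=T$. Suppose that $z$ is holomorphic with $|z|\le\kappa$ in the disc $|\eta-\eta_0|<2\rho$, and real for real $\eta$. Then, for large $T$, Eq. (5) has a solution with $|\varphi-\Phi|\le1$ in the region*
$$T\le\tau\le KT,\qquad \Delta:=\rho-\lambda\vartheta(\tau)-|\eta-\eta_0|>0. \tag{20}$$
*On the ray $\eta=\eta_0$, as long as $\lambda\vartheta\le\rho/2$,*
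$$\varphi_\eta=O(1),\qquad \mathcal A=H_0+O(1/T),\qquad \varphi-\Phi=O(|z(\eta_0)|+\vartheta^2), \tag{21}$$
*with constants depending also on $\rho$.*

*Proof.* Allow $\eta$ to be complex in (20). If $|F|\le T^{-2}m\Delta^{-k}$, then (15) gives
$$\|F(\cdot,\eta)\|_\tau\lesssim\int_0^{\vartheta(\tau)}\frac{s\,ds}{(\Delta+\lambda s)^k}\lesssim\begin{cases}\lambda^{-2}\rho^{1/2},&k=3/2,\\ \lambda^{-2}\Delta^{-1/2},&k=5/2.\end{cases} \tag{22}$$
Let $\mathcal B$ consist of the continuous functions on (20) that are holomorphic in $\eta$, real for real $\eta$, and satisfy
$$|F|\le\rho^{-1/2}T^{-2}m\Delta^{-3/2}.$$
It is complete in the norm $\sup T^2\Delta^{5/2}|F|/m$.

For $F\in\mathcal B$ we have $N\lesssim\kappa+\lambda^{-2}$. So, for small $\kappa$ and large $\lambda$, Lemma 2 defines a solution $y(\tau,\eta)$ of (14), holomorphic in $\eta$.

Cauchy's estimate on discs of radius $\Delta/2$ and (22) give $\|F_\eta\|_\tau\lesssim\lambda^{-2}(\rho\Delta)^{-1/2}$. Also $|z'|\lesssim\kappa/\rho\le\kappa(\rho\Delta)^{-1/2}$. By (17) and one more Cauchy estimate,
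$$|y_\eta|\lesssim(\kappa+\lambda^{-2})\,m\,(\rho\Delta)^{-1/2},\qquad |y_{\eta\eta}|\lesssim(\kappa+\lambda^{-2})\,m\,\rho^{-1/2}\Delta^{-3/2}.$$
Hence the map $F\mapsto\tau^{-2}y_{\eta\eta}$ preserves $\mathcal B$, for a choice of $\kappa$ and $\lambda$ independent of $\rho$ and $T$.

If $F_1$ and $F_2$ are at distance $d$ in $\mathcal B$, then (17) and (22) give $|y_1-y_2|\lesssim d\,\lambda^{-2}m\Delta^{-1/2}$. Two derivatives cost a factor $O(\Delta^{-2})$, so the map is a contraction for large $\lambda$. Its fixed point solves (5).

On the stated part of the ray, $\Delta\ge\rho/2$. There $y_\eta=O(1)$, $F=O(m/T^2)$ and $\|F\|_\tau=O(\vartheta^2)$. Lemma 2 and (4) give (21). ∎

We take $\lambda\ge3K^{2/3}$, so that $\lambda\vartheta'\ge1/\tau$. The real part of (20) then contains the backward light cone of each of its points, down to $\tau=T$.

Let $\zeta$ be the difference between any other solution and the one just constructed. The quantities $\zeta_\pm=\zeta_\tau\pm\zeta_\eta/\tau$ obey
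$$(\partial_\tau\mp\tau^{-1}\partial_\eta)\zeta_\pm=-\zeta_\pm/\tau+O(|\zeta|)$$
while $|\zeta|\le1$. Integrating along characteristics, we find that $Z=\sup_\eta(|\zeta|+|\zeta_+|+|\zeta_-|)$ satisfies
$$Z(\tau)\lesssim Z(T)\,e^{\Lambda(\tau-T)},\qquad \Lambda=\Lambda(U), \tag{23}$$
as long as the right side is small. In particular, the solution is unique in (20).

## 6. Linear stage and proofs of the theorems

It remains to show that the data supply the analyticity required by the Proposition. Fix a ray $\eta_0$, put $S=S(\eta_0)$, and define $T$ by
$$e^{T-S}(2\pi T)^{-1/2}=T^{-2}=\alpha.$$
Then $T<S$, $T/S\to1$, and $T+2\ln T=\tau_*+o(1)$.

In the variables $u=t-x=\tau e^{-\eta}$ and $w=t+x=\tau e^{\eta}$, Eq. (1) becomes
$$\varphi=\varphi_0-\mathcal KU'(\varphi).$$
Here $\varphi_0$ is the free wave, and $\mathcal K$ is $\frac14\iint du'dw'$ over the backward light cone. We shall continue this integral along complex paths. Let $|\mathcal K|$ denote the same integral with respect to arc length.

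For $\varphi=O(\alpha)$, the function $U'$ has Lipschitz constant $\mu^2=1+O(\alpha)$, and $|U'(\varphi)+\varphi|\le(\mu^2-1)|\varphi|$. Given $M_0\ge|\varphi_0|$, put $M_\mu=\sum_n\mu^{2n}|\mathcal K|^nM_0$. Suppose that $M_\mu=O(\alpha)$ on a region containing the integration domain of each of its points. Then the Picard iterates converge uniformly there, and
$$|\varphi|\le M_\mu,\qquad |\varphi-\varphi_{\rm lin}|\le M_\mu-M_1, \tag{24}$$
where $\varphi_{\rm lin}=\sum_n\mathcal K^n\varphi_0$ solves the linearized equation. Below, $\mu$ enters through $\mu T=T+O(1/T)$. The bound on $M_\mu$ is therefore independent of the constant in $\mu^2-1$ for large $T$.

*Proof of Theorem 1.* The free wave is $O(\varepsilon)$ and vanishes if $u<-R$ or $w<-R$. It is independent of $u$ for $u\ge R$, and independent of $w$ for $w\ge R$.

For complex $u$, integrate along the real axis up to $R$ and then straight to $u$. Do the same for $w$. The paths start at $-R$ or later, so their lengths are at most $\ell(u)=2R+|u-R|$ and $\ell(w)$. Each Picard iterate is holomorphic in the complex endpoints, and we may take
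$$M_\mu=O(\varepsilon)\,I_0\!\left(\mu\sqrt{\ell(u)\ell(w)}\right),$$
where $I_0$ is the modified Bessel function. On the initial real segments we set $\ell(u)=u+R$.

Let $|\tau-T|\le1$ and $|\eta-\eta_0|\le2\rho$, with $\rho$ fixed but arbitrary. Then $\sqrt{\ell(u)\ell(w)}\le T+O(1)$. On the region defined by this inequality, $M_\mu=O(\alpha)$ and $M_\mu-M_1=O(\alpha/T)$.

For $u,w>R$, the linear solution is the entire function
$$\varphi_{\rm lin}=\frac\varepsilon2\int[g(y)+f(y)\partial_t]\,I_0\!\left(\sqrt{t^2-(x-y)^2}\right)dy.$$
The square root equals $\tau+y\sinh\eta+O(1/T)$. The large-argument expansions of $I_0$ and $I_1$, together with (24), give
$$\varphi=\alpha e^{\tau-T}\left[\chi(\eta)+O(1/T)\right],\qquad \chi=B(\eta)/B(\eta_0). \tag{25}$$
Cauchy's estimate in $\tau$ shows that the data at $\tau=T$ have the form required by the Proposition, with
$$z=(\chi-1)(1,1)+O(1/T).$$

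For (a), apply the Proposition with $K=2$. Choose $\rho$ so small that $|z|\le\kappa$ on the disc, uniformly in $\eta_0\in J$. By uniqueness, (21) holds for the true solution on
$$1\le\tau/T\le1+\min\{1,(\rho/2\lambda)^3\}.$$
Lemma 1(c) gives (II) for any $K$ smaller than the right endpoint. Lemma 1(a) gives (I) for $\tau\ge T$, since $z(\eta_0)$ and $\vartheta$ tend to zero there. For $\tau\le T$, both $\varphi$ and $q(\tau-\tau_*)$ are $O(\alpha)$.

For (b), apply the Proposition with $K+1$ in place of $K$, and with $\rho=2\lambda K^{1/3}$. On the discs concerned,
$$B(\eta)=\tfrac12\int g+O\!\left(\int(|f|+R|g|)\right),$$
with a constant depending only on $U$, $K$ and $J$. So $|z|\le\kappa$ when $\delta_0$ is small, and the same argument applies. ∎

*Proof of Theorem 2.* Now $\varphi=0$ for $u\le0$. For small $u$, the integral equation gives $\varphi=O(u^p)$ in the triangle $0\le-w\le u$. Therefore $\psi(u)=\varphi|_{w=0}$ satisfies
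$$\psi'(u)=\tfrac12[g(-u)-f'(-u)]+O(u^{p+1})=\beta p\,u^{p-1}[1+O(u^\gamma)].$$
For $w\ge0$ we have $\varphi=\psi-\mathcal KU'(\varphi)$, where now $\mathcal K=\frac14\int_0^u\int_0^w$.

Let $\tilde\varphi$ solve the same equation with $\psi$ replaced by $\beta u^p$. Integrate along straight rays, with $u$ on the Riemann surface of the logarithm, in the region
$$|u|<u_1=(T+2)e^{2\rho-\eta_0},\qquad |uw|<(T+2)^2.$$
Summing the series gives $\tilde\varphi_{\rm lin}=e^{-S(\eta)}I_p(\tau)$, and we may take
$$M_\mu=O(|u|^p)\sum_{n\ge0}\frac{(\mu^2|uw|/4)^n}{n!\,\Gamma(n+p+1)}.$$
In this region $M_\mu=O(\alpha)$ and $M_\mu-M_1=O(\alpha/T)$. Hence $\tilde\varphi$ satisfies (25) with $\chi=e^{-p(\eta-\eta_0)}$. For small $\rho$ the Proposition continues $\tilde\varphi$ beyond $\tau=T$. As before, it satisfies (I) and (II) for some $K>1$.

On the real part of the same region, the majorant argument gives $\varphi=O(\alpha)$ and $\zeta=\varphi-\tilde\varphi=O(u_1^\gamma\alpha)$. Differentiating the two integral equations gives
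$$|u\zeta_u|+|w\zeta_w|\lesssim u_1^{p+\gamma}+T^2u_1^\gamma\alpha.$$
Since $\zeta_+=2w\zeta_w/\tau$, $\zeta_-=2u\zeta_u/\tau$ and $\eta_0\sim T/p$, it follows that
$$Z(T)\lesssim u_1^\gamma\le e^{-\gamma T/(2p)}.$$
Decrease $K$ so that $\Lambda(K-1)<\gamma/(4p)$. By (23), $\zeta$ and its first derivatives in $\tau$ and $\eta$ are exponentially small up to $\tau=KS$. Thus (I) and (II) pass from $\tilde\varphi$ to $\varphi$. ∎

We apply the results to the two models of [3].

**(a) Sine-Gordon equation.** For $U=1+\cos\varphi$,
$$G_m=16,\qquad q(s)=4\arctan(e^s/4).$$
At the centre of a narrow kick, $G(A)=16S/t$. Small oscillations of amplitude $a$ have $G\approx\pi a^2$. So, for large fixed $t/S$, the decay law $a\approx(\pi t)^{-1/2}$ of [3] becomes
$$a\approx4\sqrt{\frac{\ln(1/\varepsilon)}{\pi t}}.$$

**(b) Two-well potential.** For the nonintegrable model $U=(\varphi^2-1)^2/4$,
$$G_m=\tfrac43,\qquad q(s)=\sqrt2\,\operatorname{sech}\!\left(s-\ln(2\sqrt2)\right).$$
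By the symmetry $\varphi\to-\varphi$, Theorem 1 also covers rays with $B<0$. The sign of $B(\eta)$ thus selects the well that the field enters along each ray.

For nonzero data, only isolated rays are excluded. Indeed, $B$ is entire, and $B(\eta)\pm B(i\pi-\eta)$ determine the Laplace transforms of $f$ and $g$, so $B\not\equiv0$.

A rectangular kick of any height $g_0>0$, with $f=0$, has $p=1$ and $\beta=g_0/2$. By (10), the crest of its leading pulse lies at
$$t-x=\frac1{2t}\left[\ln t-\tfrac12\ln\ln t+\ln\frac{8\sqrt\pi}{g_0}+o(1)\right]^2.$$

## 7. Discussion

The law (3) is now a consequence of the field equation for a general class of potentials. Its constant is the separatrix action multiplied by the proper time that the disturbance needs to become nonlinear. For small data this time is $\ln(1/\varepsilon)$ to leading order. Near the light cone it is $p\ln t$, so the front retains the shape of the edge of the disturbance at arbitrarily large times.

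Modulational instability does not prevent this regime from forming. The linear stage makes the field analytic in the rapidity, exactly in Theorem 1 and up to exponentially small terms in Theorem 2. The instability then consumes the radius of analyticity at a rate that, by (12), is integrable across the separatrix.

The same mechanism limits the results. For general data we obtain the modulated wave up to some fixed multiple $K>1$ of the formation time, and we obtain arbitrary $K$ only under the condition of Theorem 1(b). We make no claim about rays with $B=0$, or about the deep interior as $t\to\infty$ with the data fixed.
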